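\documentclass{article}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\P}{\operatorname{\mathbf{P}}}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\newcommand{\Cov}{\operatorname{\mathbf{Cov}}}
\DeclareMathOperator{\Norm}{N}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}

\begin{document}

\title{Adapted Half-Spaces and the Exchangeable Gaussians Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Exchangeable Gaussians Theorem of Isaksson and Mossel extends Borell's
noise stability inequality from two correlated vectors to any number of them.
We give a short proof, for arbitrary sets and every correlation in $[0,1]$,
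in two steps:
\begin{itemize}
\item Every set in Gaussian space is a half-space, provided that the unit
normal may be chosen adaptively along a Brownian path.
\item In this representation, the theorem is a conditional form of the fact
that an intersection of events is no more likely than any one of them.
\end{itemize}
Only textbook It\^o calculus is assumed. Borell's inequality is not used, and
is obtained as a special case.
\end{abstract}

\section{Introduction}

Through the invariance principle~\cite{MOO}, sharp bounds on Gaussian noise
stability become sharp bounds for discrete functions with low influences.
Borell's inequality~\cite{Borell85} leads in this way to the Majority is
Stablest theorem. Isaksson and Mossel~\cite{IM} extended the inequality to
several correlated vectors, and deduced that majority is asymptotically
optimal, among low influence functions, for Condorcet voting and for cosmic
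coin flipping.

In this paper we give a proof of their theorem in which the only estimate is
$\P(E_1\cap\dots\cap E_k)\le\min_i\P(E_i)$. Below we state the theorem,
describe the argument and compare it with earlier ones.

\subsection{Maximally stable Gaussian sets}

Let $\mu$ be the standard Gaussian measure on $\Reals^n$ and $\Phi$ the
standard normal distribution function, with $\Phi(-\infty)=0$ and
$\Phi(\infty)=1$. The main theorem of~\cite{IM} is the following.

\begin{theorem}[Exchangeable Gaussians Theorem, or EGT]
\label{thm:EGT}
Let $0\le\rho\le1$, and let $X_1,\dots,X_k$ be jointly normal standard
Gaussian vectors in $\Reals^n$ with $\Cov(X_i,X_j)=\rho I_n$ whenever
$i\ne j$. Given measurable sets $A_1,\dots,A_k\subseteq\Reals^n$, define
$a_i\in[-\infty,\infty]$ by $\Phi(a_i)=\mu(A_i)$ and put
$H_i=\{x\in\Reals^n: x_1\le a_i\}$. Then
\begin{equation}
\label{eq:EGT}
\P(\forall i: X_i\in A_i)\le\P(\forall i: X_i\in H_i).
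\end{equation}
\end{theorem}

The case $k=2$ is Borell's inequality.

To see the idea of the proof, write $X_i=\sqrt\rho\,G_0+\sqrt{1-\rho}\,G_i$
with independent standard Gaussian vectors $G_0,\dots,G_k$. Suppose for a
moment that each $A_i$ is a half-space $\{x:\theta^i\cdot x\le a_i\}$, where
the unit vectors $\theta^i$ need not agree. Then
\[
X_i\in A_i\iff\sqrt\rho\,U_i+\sqrt{1-\rho}\,V_i\le a_i,
\qquad\text{where } U_i=\theta^i\cdot G_0,\quad V_i=\theta^i\cdot G_i .
\]
Given $V_1,\dots,V_k$, each $U_i$ is still standard normal. The $k$ events
therefore have prescribed conditional probabilities, and they overlap the most
when they are nested. They are nested when the $U_i$ coincide, which is the
case of parallel half-spaces.

We show that this argument applies unchanged to arbitrary sets. If $W$ is a
Brownian motion and $\mu(A)=\Phi(a)$, then almost surely
\[
W_1\in A\iff\int_0^1\theta_t\cdot dW_t\le a
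\]
for some adapted process $\theta$ with $\int_0^1|\theta_t|^2\,dt=1$
(Theorem~\ref{thm:rep}). Such processes behave enough like unit vectors for
the purpose.

\subsection{Earlier work}

Isaksson and Mossel~\cite{IM} derive the EGT from the extended Riesz
rearrangement inequality on the sphere~\cite{BS,Morpurgo}, by letting the
dimension of the sphere tend to infinity. The simplest self-contained proof
that we know of is Neeman's~\cite{Neeman}, which builds on the two-set proof
of Mossel and Neeman~\cite{MN}; see also~\cite{Ledoux}. It regards the right
hand side of~\eqref{eq:EGT} as a function $J$ of the $k$ measures, computes
the Hessian of $J$, shows that its entrywise product with the covariance
matrix is negative semidefinite, and then interpolates along the
Ornstein--Uhlenbeck semigroup. For $A_1=\dots=A_k$, Eldan~\cite{Eldan} gave a
stochastic proof. He couples the martingale $\P(W_1\in A\mid\calF_t)$ with
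its counterpart for a half-space by a time change, and compares the two clocks
using an extremal property of the centroids of half-spaces. The very short
argument of Kindler and O'Donnell~\cite{KO} covers two equal sets of measure
$\frac12$ and a discrete set of values of $\rho$.

Our proof needs no symmetrization, no function $J$, no comparison of clocks
and no prior extremal property of half-spaces. The sets are not approximated,
and general $k$ takes no more work than $k=2$.

Several ingredients are borrowed. The martingale above is the one used by
Eldan, and Theorem~\ref{thm:rep} is close in spirit to his time change. The
equation satisfied by $\Phi^{-1}$ of a heat flow is from Borell's proof of the
Ehrhard inequality~\cite{Borell03}. The integrating factor in
Section~\ref{sec:rep} is the discount factor in van Handel's Borell--Ehrhard
game, and for smooth bounded terminal data the first identity
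in~\eqref{eq:two} is a special case of the It\^o computation
in~\cite[Section~2]{vH}. The bound on an intersection by its least likely
event is Fr\'echet's, and conditional bounds of this kind are familiar in risk
theory~\cite{KDG}. Courtade~\cite{Courtade} also splits stochastic integrals
into shared and private parts, in a recent proof of the Gaussian correlation
inequality. What we believe to be new is the exact representation of a set by
an integrand of norm one, together with the conditioning on the private
parts $V_i$ that it makes possible.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and recalls a standard fact about
stochastic integrals. The half-space representation is proved in
Section~\ref{sec:rep} and the EGT in Section~\ref{sec:EGT}.
Section~\ref{sec:general}, which is not needed for the EGT, covers the variant
for other covariance matrices that also appears in~\cite{IM}. The argument in
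that section is a condensed form of Neeman's.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Conventions}

Null sets do not affect~\eqref{eq:EGT}, so all subsets of $\Reals^n$ are taken
to be Borel. We write $|\cdot|$ for the Euclidean norm. Brownian motions are
standard, start at $0$, and are relative to a filtration
$(\calF_t)_{0\le t\le1}$ satisfying the usual conditions.

Besides It\^o's formula we use the following textbook
facts~\cite[Chapters II and IV]{RY}.
\begin{enumerate}[i)]
\item If $W$ is a Brownian motion and $h$ is progressively measurable with
$\E\int_0^1|h_t|^2dt<\infty$, then $\int_0^th_s\cdot dW_s$ is a continuous
martingale on the closed interval $[0,1]$.
\item A bounded local martingale is a martingale, and likewise for
supermartingales.
\item (L\'evy's zero-one law.) If $E\in\sigma(\bigcup_{t<1}\calF_t)$, then
$\P(E\mid\calF_t)\to1_E$ almost surely as $t\uparrow1$.
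\end{enumerate}

\subsection{Gaussian stochastic integrals}

\begin{definition}
A \emph{unit integrand} is a progressively measurable process $\theta$ with
values in $\Reals^n$ such that $\int_0^1|\theta_t|^2dt=1$ almost surely.
\end{definition}

The analogy with unit vectors comes from a well known lemma.

\begin{lemma}
\label{lem:gauss}
Let $B$ be a Brownian motion in $\Reals^d$ and let $h$ be a progressively
measurable process in $\Reals^d$. If $\int_0^1|h_t|^2dt$ is almost surely
equal to a constant $c$, then $\int_0^1h_t\cdot dB_t\sim\Norm(0,c)$.
\end{lemma}

\begin{proof}
For real $\lambda$, It\^o's formula shows that
$\exp\bigl(\mathrm{i}\lambda\int_0^th_s\cdot dB_s
+\frac{\lambda^2}{2}\int_0^t|h_s|^2ds\bigr)$ is a local martingale. Its modulus
is at most $e^{\lambda^2c/2}$, so its mean at time $1$ is $1$. Hence
$\int_0^1h_t\cdot dB_t$ has characteristic function $e^{-\lambda^2c/2}$.
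\end{proof}

\section{A half-space representation}
\label{sec:rep}

Throughout this section $W$ is a Brownian motion in $\Reals^n$, and
$A\subseteq\Reals^n$ has measure $\mu(A)=\Phi(a)$.

\begin{theorem}
\label{thm:rep}
There is a unit integrand $\theta$ such that, almost surely,
\[
W_1\in A\iff\int_0^1\theta_t\cdot dW_t\le a .
\]
\end{theorem}

To find $\theta$ we follow the conditional probability of $\{W_1\in A\}$ on
the scale of $\Phi^{-1}$.

\begin{lemma}
\label{lem:sde}
Suppose that $a$ is finite, and let
$u_t=\Phi^{-1}\bigl(\P(W_1\in A\mid\calF_t)\bigr)$ for $0\le t<1$. There is a
continuous adapted process $\sigma$ on $[0,1)$, with values in $\Reals^n$,
such that
\begin{equation}
\label{eq:sde}
u_0=a,\qquad du_t=\sigma_t\cdot dW_t+\tfrac12u_t|\sigma_t|^2\,dt .
\end{equation}
Almost surely, as $t\uparrow1$, we have $u_t\to+\infty$ if $W_1\in A$ and
$u_t\to-\infty$ if $W_1\notin A$.
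\end{lemma}

\begin{proof}
We have $\P(W_1\in A\mid\calF_t)=p(t,W_t)$, where
\[
p(t,x)=(2\pi(1-t))^{-n/2}\int_Ae^{-|y-x|^2/(2(1-t))}\,dy .
\]
On $[0,1)\times\Reals^n$ this function is smooth and satisfies
$\partial_tp+\frac12\Delta p=0$. It takes values in $(0,1)$, since neither $A$
nor its complement is null. Substituting $p=\Phi(v)$ and using
$\Phi''(z)=-z\Phi'(z)$ gives
\[
\partial_tv+\tfrac12\Delta v=\tfrac12v|\nabla v|^2 .
\]
So~\eqref{eq:sde} is It\^o's formula for $u_t=v(t,W_t)$, with
$\sigma_t=\nabla v(t,W_t)$. The last claim is L\'evy's zero-one law, which
applies because $W_1=\lim_{t\uparrow1}W_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
If $a=\pm\infty$, any constant unit vector will do. Otherwise we remove the
drift in~\eqref{eq:sde} with an integrating factor. For $t<1$ let
\[
R_t=\exp\Bigl(-\frac12\int_0^t|\sigma_s|^2ds\Bigr),
\qquad\theta_t=-R_t\sigma_t ,
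\]
and set $\theta_1=0$. Then $d(R_tu_t)=-\theta_t\cdot dW_t$ and
$d(R_t^2)=-|\theta_t|^2dt$. Writing $Z_t=\int_0^t\theta_s\cdot dW_s$, we get
for $t<1$
\begin{equation}
\label{eq:two}
R_tu_t=a-Z_t,\qquad\int_0^t|\theta_s|^2ds=1-R_t^2 .
\end{equation}
By the second identity $\int_0^1|\theta_s|^2ds\le1$, so $Z_t$ tends to the
finite limit $Z_1$ as $t\uparrow1$. Since $|u_t|\to\infty$, the first identity
forces $R_t\to0$. The second now shows that $\theta$ is a unit integrand.

Finally, $a-Z_t$ has the sign of $u_t$. Hence, almost surely, $Z_1\le a$ if
$W_1\in A$ and $Z_1\ge a$ if $W_1\notin A$. This proves the theorem, because
$\P(Z_1=a)=0$ by Lemma~\ref{lem:gauss}.
\end{proof}

{\bf Remark:} If $A=\{x:e\cdot x\le a\}$ with $|e|=1$, then
$u_t=(a-e\cdot W_t)/\sqrt{1-t}$ and $R_t=\sqrt{1-t}$. The construction then
returns the ordinary normal, $\theta_t=e$ for $t<1$.

\section{Proof of the Exchangeable Gaussians Theorem}
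\label{sec:EGT}

We now carry out the argument of the introduction, with unit integrands in
place of unit vectors.

\begin{proof}[Proof of Theorem~\ref{thm:EGT}]
Let $B=(B^0,\dots,B^k)$ be a Brownian motion in $(\Reals^n)^{k+1}$. Each
\[
W^i=\sqrt\rho\,B^0+\sqrt{1-\rho}\,B^i,\qquad 1\le i\le k,
\]
is a Brownian motion in $\Reals^n$, and we may take $X_i=W^i_1$. Let
$\theta^i$ be the unit integrand that Theorem~\ref{thm:rep} provides for $W^i$
and $A_i$, and put
\[
U_i=\int_0^1\theta^i_t\cdot dB^0_t,\qquad
V_i=\int_0^1\theta^i_t\cdot dB^i_t,\qquad
T_i=a_i-\sqrt{1-\rho}\,V_i .
\]
Almost surely, $X_i\in A_i$ if and only if $\sqrt\rho\,U_i\le T_i$.

For each fixed $i$, the variables $U_i,V_1,\dots,V_k$ are independent standard
normals. Indeed, for any real $c_0,\dots,c_k$,
\[
c_0U_i+\sum_{j=1}^kc_jV_j=\int_0^1h_t\cdot dB_t,
\qquad\text{where } h=(c_0\theta^i,c_1\theta^1,\dots,c_k\theta^k).
\]
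Since $\int_0^1|h_t|^2dt=\sum_{j=0}^kc_j^2$, Lemma~\ref{lem:gauss} shows that
this linear combination has law $\Norm(0,\sum_{j=0}^kc_j^2)$, which proves the
claim.

Let $V=(V_1,\dots,V_k)$ and let $F(s)=\P(\sqrt\rho\,U_1\le s)$, a
non-decreasing function. By the claim, $\P(X_i\in A_i\mid V)=F(T_i)$ for
every $i$. Therefore
\begin{align*}
\P(\forall i:X_i\in A_i)
&\le\E\Bigl[\min_i\P(X_i\in A_i\mid V)\Bigr]
=\E F\bigl(\min_iT_i\bigr)
=\P\bigl(\sqrt\rho\,U_1\le\min_iT_i\bigr)\\
&=\P\bigl(\forall i:\sqrt\rho\,U_1+\sqrt{1-\rho}\,V_i\le a_i\bigr).
\end{align*}
The variables $\sqrt\rho\,U_1+\sqrt{1-\rho}\,V_i$ are jointly normal with mean
$0$, variance $1$ and pairwise covariance $\rho$. So are the first coordinates
of $X_1,\dots,X_k$. The last probability is thus $\P(\forall i:X_i\in H_i)$.
\end{proof}

{\bf Remark:} The inner products $\int_0^1\theta^i_t\cdot\theta^j_t\,dt$ may be
random, and we make no claim about the joint law of $U_1,\dots,U_k$. After
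conditioning on $V$, the proof looks at only one $U_i$ at a time.

\section{More general noise}
\label{sec:general}

Isaksson and Mossel also prove~\eqref{eq:EGT} for standard Gaussian vectors
with $\Cov(X_i,X_j)=\Sigma_{ij}I_n$, where $\Sigma$ is positive definite and
$\Sigma^{-1}$ has non-positive off-diagonal entries~\cite[Section~4]{IM}. Such
a $\Sigma$ has non-negative entries. To see this, let $c$ be the largest
eigenvalue of $\Sigma^{-1}$. Then $N=I_k-\Sigma^{-1}/c$ has non-negative
entries and eigenvalues in $[0,1)$, and $\Sigma=c^{-1}\sum_{m\ge0}N^m$. Their
statement is therefore contained in the following theorem of Neeman.

\begin{theorem}[\cite{Neeman}]
\label{thm:general}
Let $\Sigma\in\Reals^{k\times k}$ be positive definite, with unit diagonal and
non-negative entries. Then~\eqref{eq:EGT} holds for centered jointly normal
vectors with $\Cov(X_i,X_j)=\Sigma_{ij}I_n$.
\end{theorem}

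The conditioning in Section~\ref{sec:EGT} relies on a single shared component,
and we do not know how to extend it to this setting. For completeness we show
that Neeman's computation is brief once Lemma~\ref{lem:sde} is available.

\begin{proof}
If some $A_i$ is null there is nothing to prove, and sets of full measure can
be dropped. So assume that all $a_i$ are finite. Let $\varphi$ be the density
and $K$ the distribution function of $\Norm(0,\Sigma)$. For each $i$,
\[
y_i\varphi(y)=-\sum_j\Sigma_{ij}\,\partial_j\varphi(y).
\]
Setting $y_i=z_i$ and integrating over $y_l\le z_l$ for all $l\ne i$ gives
\begin{equation}
\label{eq:K}
z_i\,\partial_iK(z)=-\sum_j\Sigma_{ij}\,\partial_{ij}K(z).
\end{equation}
For $i\ne j$ we also have $\partial_{ij}K\ge0$, since this derivative is an
integral of $\varphi$ over the other $k-2$ variables.

Let $(B^1,\dots,B^k)$ be a Brownian motion in $(\Reals^n)^k$, put
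$W^i=\sum_j(\Sigma^{1/2})_{ij}B^j$, and take $X_i=W^i_1$. Let $u^i,\sigma^i$
be given by Lemma~\ref{lem:sde} for the Brownian motion $W^i$ and the set
$A_i$, and write $u=(u^1,\dots,u^k)$. By It\^o's formula, \eqref{eq:sde}
and~\eqref{eq:K}, the drift of $K(u_t)$ is
\[
\frac12\sum_iu^i\,\partial_iK(u)\,|\sigma^i|^2
+\frac12\sum_{i,j}\Sigma_{ij}\,\partial_{ij}K(u)\,\sigma^i\cdot\sigma^j
=-\frac12\sum_{i<j}\Sigma_{ij}\,\partial_{ij}K(u)\,|\sigma^i-\sigma^j|^2\le0 .
\]
Since $0\le K\le1$, the process $K(u_t)$ is a supermartingale on $[0,1)$, and
so
\[
\E K(u_t)\le K(a_1,\dots,a_k)=\P(\forall i:X_i\in H_i).
\]
By Lemma~\ref{lem:sde}, $K(u_t)$ tends almost surely to the indicator of
$\{\forall i:X_i\in A_i\}$ as $t\uparrow1$. Bounded convergence
gives~\eqref{eq:EGT}.
\end{proof}

\section{Conclusion}

We have shown that the EGT for arbitrary sets has the same proof as the EGT
for non-parallel half-spaces, once normals are allowed to be adapted
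processes. It would be interesting to know whether
Theorem~\ref{thm:general} also follows from Theorem~\ref{thm:rep} by
conditioning alone.

\end{document}
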